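\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The averaging projection]{\bf The averaging projection onto distorted
Hankel operators: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\alpha,\beta>0$, let $\Q_{\alpha,\beta}$ be the orthogonal projection of the
Hilbert--Schmidt class on $L^2(\R_+)$ onto the integral operators with kernels
$\varphi(x^\alpha+y^\beta)$. By a theorem of Aleksandrov and Peller,
$\Q_{\alpha,\beta}$ is bounded on the Schatten--von Neumann class $\bS_p$ exactly when
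$p\ge1$ and $|1/p-1/2|<1/(2\max\{\alpha,\beta\})$. We give a short proof, for all
$0<p\le\infty$, which uses neither Besov classes nor Fourier analysis. The upper
estimate comes from the Cauchy--Schwarz inequality and the three lines theorem, and the
counterexamples are built from characteristic functions.
\end{abstract}

\section{\bf Introduction}

This note is about the projection onto a class of integral operators introduced by
Aleksandrov and Peller in \cite{AP}.

Fix $\alpha,\beta>0$. A {\it distorted Hankel operator} is an operator on $L^2(\R_+)$,
$\R_+=(0,\infty)$, of the form
$$
\big({\mathfrak G}^{\alpha,\beta}_\varphi f\big)(x)
=\int_0^\infty\varphi\big(x^\alpha+y^\beta\big)f(y)\,dy.
$$
Those that belong to the Hilbert--Schmidt class $\bS_2$ form a closed subspace of it.
The orthogonal projection $\Q_{\alpha,\beta}$ onto this subspace is the
{\it averaging projection}. We prove the following result, which combines Theorems
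5.2--5.5 of \cite{AP}. The case $p=\infty$ refers to the operator norm and covers both
the compact and the bounded operators (see \S 2).

\begin{thm}
\label{main}
Let $\alpha,\beta>0$ and $0<p\le\infty$. The projection $\Q_{\alpha,\beta}$ is bounded
on $\bS_p$ if and only if $p\ge1$ and
\begin{equation}
\label{cond}
\left|\frac1p-\frac12\right|<\frac1{2\max\{\alpha,\beta\}}.
\end{equation}
\end{thm}

Thus, for $\alpha\le\beta$, the admissible exponents are $1\le p\le\infty$ if
$\beta<1$, $1<p<\infty$ if $\beta=1$, and $2\beta/(\beta+1)<p<2\beta/(\beta-1)$ if
$\beta>1$. The case $\alpha=\beta=1$ is the integral version of Peller's theorem on the
projection onto Hankel matrices, see \cite{P1} and \cite[Ch.~6]{P3}.

The proof in \cite{AP} rests on the description of the weighted Hankel operators of
class $\bS_p$ in terms of Besov classes \cite{P2,Ro,JP}, and on the duality of Besov
classes. For $p<1$ it also uses a theorem of Kalton \cite{K}. De la Salle \cite{Sa}
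found the order of growth of the norm of the projection onto Hankel matrices, again by
way of Besov classes. He also reports an elementary proof, due to Ricard, of the Besov
description of unweighted Hankel matrices; we have not seen that proof.

Here we estimate the projection itself, and we never need to know which of the operators
${\mathfrak G}^{\alpha,\beta}_\varphi$ belong to $\bS_p$. The main observation is that,
after a change of variables, Euler's integral for the Gamma function turns the projection
into an integral of maps $T\mapsto V_1TV_2$, where $V_1$ and $V_2$ are weighted
translations. The Besov descriptions in \cite[\S 4]{AP}, and the theorem that for $p<1$
no other projection is bounded either \cite[Theorem 5.6]{AP}, are separate results which
we neither use nor reprove.

Several ideas come from earlier work. The change of variables is that of
\cite[\S 4]{AP}. Varying the exponents of the weights to make room for interpolation is
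the standard method for Hankel operators \cite{P2,JP,Sa}, and the interpolation argument
is Stein's \cite{St}. Our estimate in the operator norm is a relative of the known
$\bS_1$ bounds for weighted projections, due to Aleksandrov (see \cite{P2}, and also
\cite{BW}), and of the results of \cite{JPR} on Hankel forms in Bergman and Fock spaces.
The form of the Cauchy--Schwarz inequality that gives it is well known, see \cite{Jo}.
Kernels concentrated near an antidiagonal serve as test functions in \cite[\S 3]{AP}; we
add them up along a lacunary sequence, as in the classical examples of Bloch functions
that are not in $H^2$.

In \S 2 we fix notation and write down the projection explicitly. In \S 3 we give two
examples which show that the restrictions on $p$ are necessary. In \S 4 we obtain the
estimate in the operator norm. In \S 5 we interpolate and prove Theorem \ref{main}.

\section{\bf Preliminaries}

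{\bf Schatten--von Neumann classes.} We identify an operator of class $\bS_2$ with its
kernel $k\in L^2(\R_+^2)$. We write $\|k\|_{\bS_p}$ for the $\ell^p$ (quasi)norm of its
singular values and $\|k\|=\|k\|_{\bS_\infty}$ for its operator norm. Clearly,
$\|k\|\le\|k\|_{\bS_2}$ and
\begin{equation}
\label{pq}
\|k\|_{\bS_q}^q\le\|k\|^{q-p}\|k\|_{\bS_p}^p,\qquad 0<p<q<\infty.
\end{equation}
Put $(f\otimes g)(x,y)=f(x)g(y)$ and $\langle k,l\rangle=\iint k(x,y)l(x,y)\,dx\,dy$.
Every $k\in\bS_2$ has a Schmidt expansion $k=\sum\lambda_jf_j\otimes g_j$, in which the
$\lambda_j$ are the nonzero singular values and $\{f_j\}$, $\{g_j\}$ are orthonormal
systems. If $1\le p\le\infty$ and $1/p+1/p'=1$, then $\|k\|_{\bS_p}$ is the supremum of
$|\langle k,l\rangle|$ over the $l$ of finite rank with $\|l\|_{\bS_{p'}}=1$. These facts
can be found in \cite{GK}.

A bounded linear map $\cp$ on $\bS_2$ is called {\it bounded on} $\bS_p$,
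$0<p\le\infty$, if $\|\cp k\|_{\bS_p}\le C\|k\|_{\bS_p}$ for all $k\in\bS_2\cap\bS_p$.
For $p=\infty$ this means that $\cp$ extends boundedly to the compact operators, or
equivalently (take the second adjoint) to all bounded operators. Truncating the Schmidt
expansion, we see that for $1\le p\le\infty$ the map $\cp$ is bounded on $\bS_p$ if and
only if
\begin{equation}
\label{form}
|\langle\cp k,l\rangle|\le C\|k\|_{\bS_p}\|l\|_{\bS_{p'}}
\quad\mbox{for all $k$, $l$ of finite rank.}
\end{equation}

\medskip

{\bf The three lines theorem.} We need it in the following form
\cite[Theorem 12.8]{Ru}.

\medskip

{\bf Theorem A.} {\it Let $\Phi$ be bounded and continuous in the strip
$0\le\re z\le\frac12$ and analytic in its interior. If $|\Phi|\le M$ on the two boundary
lines, then $|\Phi|\le M$ in the whole strip.}

\medskip

{\bf A formula for the projection.} Put
$$
a=\frac1{2\alpha}-\frac12,\qquad b=\frac1{2\beta}-\frac12,\qquad
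m=\min\{a,b\}>-\frac12.
$$
For $2\le p\le\infty$, condition \eqref{cond} says precisely that $m>-1/p$.

The substitution
$k\mapsto(\alpha\beta)^{-1/2}x^ay^bk(x^{1/\alpha},y^{1/\beta})$ preserves singular
values. Indeed, it is the map $T\mapsto U_\alpha TU_\beta^*$, where $U_\alpha$ is the
unitary operator $(U_\alpha f)(x)=\alpha^{-1/2}x^af(x^{1/\alpha})$ and $U_\beta$ is
defined in the same way. It takes the kernels $\varphi(x^\alpha+y^\beta)$ to the kernels
$x^ay^b\varphi(x+y)$. Hence we may replace $\Q_{\alpha,\beta}$ with the orthogonal
projection $\cp$ onto the square integrable kernels of the latter form.

Throughout the paper we use the notation
$$
s=x+y,\qquad\theta=\frac x{x+y},\qquad w(\theta)=\theta^a(1-\theta)^b,\qquad
B=\int_0^1w(\theta)^2d\theta.
$$
Since $dx\,dy=s\,ds\,d\theta$ and the range of $\cp$ consists of the kernels
$w(\theta)\psi(s)$, the map $\cp$ acts for each fixed $s$ as the orthogonal projection of
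$L^2(0,1)$ onto the multiples of $w$:
\begin{equation}
\label{P}
(\cp k)(x,y)=\frac{w(\theta)}B\int_0^1w(\tau)\,k\big(\tau s,(1-\tau)s\big)\,d\tau.
\end{equation}
In particular, $\langle\cp k,l\rangle=\langle k,\cp l\rangle$. By \eqref{form}, $\cp$ is
therefore bounded on $\bS_p$, $1\le p\le\infty$, if and only if it is bounded on
$\bS_{p'}$.

\section{\bf The Restrictions on $p$ are Necessary}

For $n\ge4$, let $\varkappa_n$ be the characteristic function of the set
$$
\big\{(x,y):~n<s<n+1,~\tfrac13<\theta<\tfrac23\big\}.
$$
This set lies in the square $(n/3,4n/3)^2$ and has area at most $n$. Its horizontal and
vertical sections have length at most $1$, so $\|\varkappa_n\|\le1$ by the Schur test.
Thus \eqref{pq} and \eqref{P} give
\begin{equation}
\label{kn}
\|\varkappa_n\|_{\bS_p}\le n^{1/p}\quad(2\le p\le\infty),\qquad
\cp\varkappa_n=c\,w(\theta)\chi_{(n,n+1)}(s),
\end{equation}
where $c=B^{-1}\int_{1/3}^{2/3}w(\tau)\,d\tau>0$.

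\begin{thm}
\label{large}
Let $2<p\le\infty$ and $m\le-1/p$. Then $\cp$ is unbounded on $\bS_p$, and even as a map
from $\bS_p$ to the space of bounded operators.
\end{thm}

\Pf Interchanging $x$ and $y$ if necessary, we may assume that $a\le-1/p$. Put
$$
k=\sum_{j=1}^N4^{-j/p}\varkappa_{4^j}.
$$
The intervals $(4^j/3,4^{j+1}/3)$ are disjoint, so this is an orthogonal direct sum of
operators, and $\|k\|_{\bS_p}\le N^{1/p}$ by \eqref{kn}.

Let $E=(0,\frac12)$ and $F=\bigcup_{j=1}^N(4^j,4^j+\frac12)$. If $x\in E$ and
$4^j<y<4^j+\frac12$, then $4^j<s<4^j+1$ and $\theta<4^{-j}$, whence
$w(\theta)\ge2^{-|b|}4^{j/p}$. By \eqref{kn}, $\cp k\ge c\,2^{-|b|}$ on $E\times F$.
Pairing $\cp k$ with $\chi_E\otimes\chi_F$, we obtain
$$
\|\cp k\|\ge c\,2^{-|b|}\big(|E|\,|F|\big)^{1/2}=c\,2^{-|b|-1}N^{1/2}.
$$
Since $p>2$, it remains to let $N\to\infty$. $\bl$

\begin{thm}
\label{small}
If $0<p<1$, then $\cp$ is unbounded on $\bS_p$.
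\end{thm}

\Pf Let $r_n$ be the characteristic function of the square
$\big(\frac n2,\frac{n+1}2\big)^2$, $n\ge4$. It has rank one and
$\|r_n\|_{\bS_p}=\frac12$. On this square $n<s<n+1$ and $|\theta-\frac12|<\frac1{4n}$.
Hence, by \eqref{kn},
$$
\|\cp r_n\|_{\bS_1}\ge\langle\cp r_n,\varkappa_n\rangle
=\langle r_n,\cp\varkappa_n\rangle\ge\frac c4\min_{[1/3,2/3]}w>0.
$$
On the other hand, for $k=r_n$ the integral in \eqref{P} is $O(1/n)$, and it vanishes
unless $n<s<n+1$. So $\|\cp r_n\|^2\le\|\cp r_n\|_{\bS_2}^2=O(1/n)$. Now \eqref{pq} with
$q=1$ shows that $\|\cp r_n\|_{\bS_p}\to\infty$. $\bl$

\section{\bf An Estimate in the Operator Norm}

For complex $\zeta$ with $\re\zeta>-m-\frac12$, put
$$
\cp_\zeta k=\big(\theta(1-\theta)\big)^\zeta\,\cp k,\qquad
\gamma=2a+2b+2\zeta+1.
$$
In other words, we replace the factor $w$ in front of the integral in \eqref{P} with
$w_\zeta(\theta)=\theta^{a+\zeta}(1-\theta)^{b+\zeta}$. The $L^2(0,1)$-valued function
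$\zeta\mapsto w_\zeta$ is analytic. Consequently, $\cp_\zeta$ is an analytic family of
operators on $\bS_2$, and
\begin{equation}
\label{S2}
\|\cp_\zeta k\|_{\bS_2}\le B^{-1/2}\|w_\zeta\|_{L^2(0,1)}\|k\|_{\bS_2}.
\end{equation}
Note that $\|w_\zeta\|_{L^2(0,1)}$ is a decreasing function of $\re\zeta$ alone.

\begin{thm}
\label{op}
Suppose that $\sigma=\re\zeta>-m$. Then $\re\gamma>0$ and
$$
|\Gamma(\gamma)|\cdot\|\cp_\zeta k\|\le C_\sigma\|k\|,\qquad k\in\bS_2,
$$
where
$C_\sigma=B^{-1}\big(\Gamma(2a+1)\Gamma(2a+2\sigma)
\Gamma(2b+1)\Gamma(2b+2\sigma)\big)^{1/2}$.
\end{thm}

\Pf We have $\re\gamma=(a+\sigma)+(b+\sigma)+(a+b+1)>0$. Parametrize the segment of
integration in \eqref{P} by $u=x-h$, $v=y+h$. This gives
$$
B\,(\cp_\zeta k)(x,y)=s^{-\gamma}x^{a+\zeta}y^{b+\zeta}\int_{-y}^xu^av^bk(u,v)\,dh.
$$
Since $2s=(u+x)+(v+y)$, Euler's integral separates the variables $u,x$ from the
variables $v,y$:
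$$
\Gamma(\gamma)s^{-\gamma}
=\int_0^\infty t^\gamma e^{-t(u+x)/2}e^{-t(v+y)/2}\,\frac{dt}t.
$$
Let $f$ and $g$ be unit vectors in $L^2(\R_+)$. For $t>0$ and $h\in\R$, define functions
on $\R_+$ by
\begin{align*}
f_{t,h}(u)&=t^{2a+\zeta+\frac12}\,u^ax^{a+\zeta}e^{-t(u+x)/2}f(x),&x&=u+h,\\
g_{t,h}(v)&=t^{2b+\zeta+\frac12}\,v^by^{b+\zeta}e^{-t(v+y)/2}g(y),&y&=v-h,
\end{align*}
the value being $0$ when $x\le0$ or $y\le0$, respectively. The two formulas above yield
\begin{equation}
\label{id}
B\,\Gamma(\gamma)\,\langle\cp_\zeta k,f\otimes g\rangle
=\int_0^\infty\!\!\int_\R\langle k,f_{t,h}\otimes g_{t,h}\rangle\,dh\,\frac{dt}t.
\end{equation}
Passing from $h$ to $x=u+h$, we find that
\begin{align*}
\int_0^\infty\!\!\int_\R\|f_{t,h}\|_{L^2}^2\,dh\,\frac{dt}t
&=\int_0^\infty|f(x)|^2\int_0^\infty(tx)^{2a+2\sigma}e^{-tx}
\int_0^\infty(tu)^{2a}e^{-tu}\,t\,du\,\frac{dt}t\,dx\\
&=\Gamma(2a+1)\Gamma(2a+2\sigma).
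\end{align*}
The same holds for $g_{t,h}$, with $b$ in place of $a$. The integrand on the right of
\eqref{id} is at most $\|k\|\,\|f_{t,h}\|_{L^2}\|g_{t,h}\|_{L^2}$ in modulus. So, by the
Cauchy--Schwarz inequality, the integral is at most $BC_\sigma\|k\|$ in modulus, as
required. The same estimate, with all functions replaced by their moduli and $\|k\|$ by
$\|k\|_{\bS_2}$, justifies the use of Fubini's theorem in \eqref{id}. $\bl$

\section{\bf The Averaging Projection on $\bS_p$}

\begin{thm}
\label{suff}
Let $2\le p\le\infty$ and $m>-1/p$. Then $\cp$ is bounded on $\bS_p$.
\end{thm}

\Pf For $p=\infty$ this is Theorem \ref{op} with $\zeta=0$. Let $p<\infty$. We verify
\eqref{form}. Take $k$ and $l$ of finite rank with
$\|k\|_{\bS_p}=\|l\|_{\bS_{p'}}=1$. Let $k_z$ and $l_z$ be obtained from their Schmidt
expansions by raising the nonzero singular values to the powers $pz$ and $p'(1-z)$,
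respectively. Then $k_{1/p}=k$, $l_{1/p}=l$, and
$$
\|k_z\|=\|l_z\|_{\bS_1}=1\quad\mbox{if }\re z=0,\qquad
\|k_z\|_{\bS_2}=\|l_z\|_{\bS_2}=1\quad\mbox{if }\re z=\tfrac12.
$$
In the strip $0\le\re z\le\frac12$, consider the function
$$
\Phi(z)=\frac{\Gamma(\gamma+1)}{\gamma+1}\,\langle\cp_\zeta k_z,l_z\rangle,
\qquad\zeta=\frac1p-z,\quad\gamma=2a+2b+2\zeta+1.
$$
Throughout the strip we have
$$
\re\zeta\ge\frac1p-\frac12>-m-\frac12,\qquad
\re(\gamma+1)\ge2\Big(a+\frac1p\Big)+(2b+1)>0.
$$
Since $|\Gamma(\gamma+1)|\le\Gamma(\re\gamma+1)$, the factor
$\Gamma(\gamma+1)/(\gamma+1)$ is analytic and bounded there. By \eqref{S2}, $\Phi$ is
analytic and bounded in the closed strip, and on the line $\re z=\frac12$ it is bounded
by a constant that depends only on $a$, $b$, and $p$.

On the line $\re z=0$ we have $\re\zeta=1/p>-m$, so Theorem \ref{op} applies and gives
$$
|\Phi(z)|\le\Big|\frac\gamma{\gamma+1}\Big|\cdot|\Gamma(\gamma)|\cdot
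\|\cp_\zeta k_z\|\cdot\|l_z\|_{\bS_1}\le C_{1/p}.
$$
By Theorem A, $|\Phi(1/p)|$ is bounded by a constant that depends only on $a$, $b$, and
$p$. But $\Phi(1/p)$ equals $\langle\cp k,l\rangle$ times a positive number that depends
only on $a$ and $b$. This proves \eqref{form}. $\bl$

\medskip

{\bf Proof of Theorem \ref{main}.} By \S 2, it suffices to consider $\cp$. For
$2\le p\le\infty$, Theorems \ref{large} and \ref{suff} show that $\cp$ is bounded on
$\bS_p$ if and only if $m>-1/p$, which is \eqref{cond}. The case $1\le p<2$ follows,
because neither \eqref{cond} nor the boundedness of $\cp$ is affected when $p$ is
replaced with $p'$. The case $p<1$ is Theorem \ref{small}. $\bl$

\medskip

{\bf Remark.} Let $\alpha,\beta<1$. Since
$B=\Gamma(2a+1)\Gamma(2b+1)/\Gamma(2a+2b+2)$, Theorem \ref{op} with $\zeta=0$ shows that
the norm of $\Q_{\alpha,\beta}$ on $\bS_1$, on the compact operators, and on the bounded
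operators does not exceed
$$
\frac{2a+2b+1}{2\sqrt{ab}}
=\frac{\alpha+\beta-\alpha\beta}{\sqrt{\alpha\beta(1-\alpha)(1-\beta)}}.
$$

\end{document}
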